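\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\FL}{{\mathcal FL^1}}

\begin{document}

\title[A short proof for 2D EMHD near a steady state]{A short proof of global existence and decay for 2D electron MHD near a steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dai's theorem on global existence and decay for the two dimensional electron magnetohydrodynamics (MHD) with only vertical resistivity, near a uniform magnetic field. The proof rests on one differential inequality for a time weighted energy and uses no Littlewood-Paley theory. It also lowers the required regularity from $H^6$ to $H^3$ and weakens the low frequency assumption.

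\bigskip

CLASSIFICATION CODE: 35Q35, 35B40, 76E25, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

When the ions of a plasma are at rest, its magnetic field is modeled by the electron MHD equation
\[
B_t+\nabla\times((\nabla\times B)\times B)=\mu\Delta B,\qquad \nabla\cdot B=0,
\]
see \cite{Bis}. Let $B=(a_y,-a_x,b)$, where $a$ and $b$ depend on $(x,y)\in\R^2$ and $t$, and write $\{g,h\}=g_xh_y-g_yh_x$. Giving each unknown its own resistivity leads to
\begin{equation}\label{emhd}
a_t+\{b,a\}=\mu_1\Delta a,\qquad b_t-\{\Delta a,a\}=\mu_2\Delta b.
\end{equation}
This paper concerns the case $\mu_1=0$, $\mu_2=1$ and the steady state $(a,b)=(y,0)$, that is, $B=(1,0,0)$. In terms of $\psi=a-y$ the system reads
\begin{equation}\label{pert}
\begin{split}
\psi_t+b_x&=-\{b,\psi\},\\
b_t-\Delta\psi_x-\Delta b&=\{\Delta\psi,\psi\}.
\end{split}
\end{equation}

For the fully resistive system we refer to \cite{BK,DW}. Without resistivity, Jeong and Oh proved ill-posedness near degenerate steady states \cite{JO1} and local well-posedness for perturbations of a uniform field \cite{JO2}. With partial dissipation, local well-posedness of \eqref{emhd} was studied by Dai and Babaei \cite{DB} and by Peng \cite{Peng}. The global existence and decay theorem for \eqref{pert} is due to Dai \cite{Dai}. Her proof, the only one we are aware of, localizes twelve nonlinear integrals in both $|\xi|$ and $|\xi_1|$ and estimates them by commutators and a nine term paraproduct.

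The viscous non-resistive MHD system has a similar structure. Global small solutions were constructed by Lin, Xu and Zhang \cite{LXZ}, and decay was obtained by Ren, Wu, Xiang and Zhang \cite{RWXZ} in the type of anisotropic spaces later used in \cite{Dai}. T.~Zhang \cite{Zh} gave an elementary proof of global existence for that system, and Ding, Pan and Zhu \cite{DPZ} removed his low frequency assumption. Our aim is close in spirit to \cite{Zh}, but we must also handle the quasi-linear Hall term and obtain decay rates.

The eigenvalues $z$ of the linearization of \eqref{pert} solve $z^2+|\xi|^2z+\xi_1^2|\xi|^2=0$. When $|\xi_1|\ll|\xi|$ they are close to $-|\xi|^2$ and $-\xi_1^2$. Each $x$ derivative should therefore gain a factor $t^{-1/2}$, and we build this gain into the energy.

\subsection{Main results}

As in \cite{Dai}, let $\|u\|_{H^{s_1,s_2}}=\||D_x|^{s_1}|D|^{s_2}u\|_{L^2}$.

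\begin{Theorem}\label{thm}
Let $0<s<\frac12$ and let $m\ge3$ be an integer. There are constants $\varepsilon_0,C>0$, depending only on $s$ and $m$, with the following property. If $(\psi_0,b_0)\in H^{m+1}(\R^2)\times H^m(\R^2)$ and
\begin{equation}\label{small}
\|(\nabla\psi_0,b_0)\|_{H^m}+\|(\nabla\psi_0,b_0)\|_{H^{-s,0}}\le\varepsilon\le\varepsilon_0,
\end{equation}
then:
\begin{itemize}
\item[(i)] system \eqref{pert} has a unique global solution with data $(\psi_0,b_0)$ such that
\[
(\nabla\psi,b)\in C([0,\infty);H^m(\R^2)),
\]
and it obeys $\|(\nabla\psi,b)(t)\|_{H^m}\le C\varepsilon$ for all $t\ge0$;
\item[(ii)] for all $t\ge0$ and $k=0,1,2$,
\[
\|\partial_x^k\nabla\psi(t)\|_{L^2}+\|\partial_x^kb(t)\|_{L^2}\le C\varepsilon(1+t)^{-\frac{s+k}2}.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
(1) Theorem 1.1 of \cite{Dai} asserts existence, uniqueness and (ii) for $m=6$ and $s=\frac12-\epsilon$, when $(\nabla\psi_0,b_0)$ is small in $H^{-s,-s}\cap H^{-s,6}\cap H^6$. Since $1\le|\xi|^{-s}+|\xi|^6$, we have $\|u\|_{H^{-s,0}}\le\|u\|_{H^{-s,-s}}+\|u\|_{H^{-s,6}}$. Hence that theorem is contained in Theorem \ref{thm}.

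(2) Two choices make the proof short. First, the negative norm and the cross term $\langle b,\psi_x\rangle$ are used only below the top order, where product estimates suffice. The cancellation between the two equations is then needed only for radial multipliers, where it can be read off from the symbol. Second, a single time weight is placed on $\partial_x^2(\nabla\psi,b)$. It gives all three rates in (ii), and it controls $\nabla b_x$, the coefficient of the one top order term that is not absorbed by the dissipation.

(3) The cross term and the negative horizontal norm are taken from \cite{Dai,RWXZ}; for the general methods behind them see \cite{SK,GW}. The treatment of the time weight is a form of Schonbek's Fourier splitting \cite{Sch}. The analogue of the top order term just mentioned, and the need to bound $\psi_x$ in $L^2_tL^\infty$, are singled out in \cite{Zh}. The proof of continuity in time is a simple instance of the frequency envelope idea \cite{Tao}. No result of these papers is used below.
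\end{Remark}

Section \ref{sec-pre} fixes notation and recalls some Sobolev inequalities. The theorem is proved in Section \ref{sec-proof}, using three estimates for general functions that are proved in Section \ref{sec-aux}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

Constants denoted by $C$, or implicit in $\lesssim$ and $\sim$, depend only on $s$ and $m$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$. The Fourier transform is unitary, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and a Fourier multiplier is denoted by the same letter as its symbol. We set
\[
A_k(\xi)=\big(\langle\xi\rangle^{2k}+|\xi_1|^{-2s}\big)^{\frac12},\qquad
\|u\|_{X^k}^2=\|A_ku\|^2=\|u\|_{H^k}^2+\||D_x|^{-s}u\|^2,
\]
and, for $\lambda\ge1$,
\[
\|u\|_{Y_\lambda}=\|u\|_{H^2}+\lambda^2\|u_{xx}\|,\qquad \|u\|_\FL=\|\widehat u\|_{L^1}.
\]
The bracket acts on vectors componentwise. By integration by parts, $\langle\{g,h\},u\rangle$ changes sign when any two of $g,h,u$ are exchanged.

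\subsection{Sobolev inequalities}

We use that $H^1(\R^2)\subset L^4(\R^2)$ and that $H^k(\R^2)$ is an algebra for $k\ge2$. We also use the Hardy-Littlewood-Sobolev inequality on the line \cite[Chapter V]{St}: if $0<\sigma<\frac12$, $\frac1p=\frac12+\sigma$ and $\frac1q=\frac12-\sigma$, then
\begin{equation}\label{hls}
\||D_x|^{-\sigma}u\|_{L^2(\R)}\le C_\sigma\|u\|_{L^p(\R)},\qquad
\|u\|_{L^q(\R)}\le C_\sigma\||D_x|^{\sigma}u\|_{L^2(\R)}.
\end{equation}
Inequalities like the first two below are common in problems with partial dissipation, see for instance \cite{CW}.

\begin{Lemma}
For $u,v\in H^\infty(\R^2)$,
\begin{align}
\|uv\|^2&\lesssim\|u\|\|u_x\|\|v\|\|v_y\|,\label{an1}\\
\|v\|_{L^\infty}^4&\lesssim\|v\|\|v_x\|\|v_y\|\|v_{xy}\|,\label{an2}\\
\|v\|_{L^\infty}\le\|v\|_\FL&\lesssim\min\{\|v\|_{H^2},\|\nabla v\|_{X^1}\}.\label{wiener}
\end{align}
\end{Lemma}

\begin{proof}
The fundamental theorem of calculus gives
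\[
\sup_x|u(x,y)|^2\le2\|u(\cdot,y)\|_{L^2_x}\|u_x(\cdot,y)\|_{L^2_x},\qquad
\sup_y\|v(\cdot,y)\|_{L^2_x}^2\le2\|v\|\|v_y\|.
\]
For \eqref{an1}, integrate the first bound in $y$ and multiply by the second. For \eqref{an2}, apply the first bound to $v$ and the second to $v$ and $v_x$. Finally, \eqref{wiener} follows from the Cauchy-Schwarz inequality, because $\langle\xi\rangle^{-4}$ and $|\xi|^{-2}A_1^{-2}\le(|\xi|^4+|\xi|^{2-2s})^{-1}$ are integrable on $\R^2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Denote
\[
U=(\nabla\psi,b),\qquad G=(\psi_x,b),\qquad f=\{b,\psi\},\qquad F=\{\nabla\psi,\psi\},
\]
and note that $\nabla\cdot F=\{\Delta\psi,\psi\}$. The energy will control $U$ and the dissipation will control $\nabla G$.

We work with Friedrichs approximations. For $n\ge2$, let $P_n$ be the Fourier projection onto $\Omega_n=\{|\xi|\le n,\ |\xi_1|\ge1/n\}$, and consider
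\begin{equation}\label{approx}
\psi_t+b_x=-P_nf,\qquad b_t-\Delta\psi_x-\Delta b=P_n\nabla\cdot F,
\end{equation}
with data $(P_n\psi_0,P_nb_0)$. This is an ODE with a continuous polynomial vector field on the real Hilbert space $(P_nL^2)^2$. It has a solution, smooth in time with values in $H^\infty$, which continues as long as $\|U\|$ stays bounded, since $\|\psi\|\le n\|\nabla\psi\|$. Until we pass to the limit in Subsection \ref{sec-finish}, $(\psi,b)$ denotes this solution. No constant will depend on $n$.

\subsection{Basic energy estimates}

Let $A$ be a time independent multiplier whose symbol is real, even and bounded on $\Omega_n$. Define
\[
E_A=\|AU\|^2+\langle Ab,A\psi_x\rangle,\qquad V=(2\psi_x+b,\,2\psi_y).
\]
Then
\begin{equation}\label{equiv}
\tfrac12\|AU\|^2\le E_A\le\tfrac32\|AU\|^2,\qquad
|\widehat V|\le3|\widehat U|,\qquad |\widehat{U_x}|\le|\widehat{\nabla G}|.
\end{equation}

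\begin{Lemma}\label{le-basic}
We have
\begin{align}
\frac12\frac d{dt}\|AU\|^2+\|A\nabla b\|^2&=N_A,\label{id1}\\
\frac d{dt}E_A+\frac12\|A\nabla G\|^2&\le R_A,\label{id2}
\end{align}
where
\begin{align}
N_A&=\langle\{b,\psi\},A^2\Delta\psi\rangle+\langle\{\Delta\psi,\psi\},A^2b\rangle,\label{NA}\\
R_A&=-\langle F,A^2\nabla(2b+\psi_x)\rangle-\langle\nabla f,A^2V\rangle.\notag
\end{align}
\end{Lemma}

\begin{proof}
Test the equations \eqref{approx} with $-A^2\Delta\psi$ and $A^2b$ and add. The projection $P_n$ drops out and the linear coupling terms cancel, which gives \eqref{id1}. In the same way,
\begin{align*}
\frac d{dt}\langle Ab,A\psi_x\rangle+\|A\nabla\psi_x\|^2
={}&\|Ab_x\|^2-\langle A\nabla b,A\nabla\psi_x\rangle\\
&-\langle F,A^2\nabla\psi_x\rangle-\langle f_x,A^2b\rangle.
\end{align*}
The first line on the right is at most $\frac32\|A\nabla b\|^2+\frac12\|A\nabla\psi_x\|^2$. Adding twice \eqref{id1}, with $N_A$ written as $-\langle\nabla f,A^2\nabla\psi\rangle-\langle F,A^2\nabla b\rangle$, proves \eqref{id2}.
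\end{proof}

Let $\tau=1+t/16$ and $\lambda=\tau^{(2+s)/4}$. The total energy and dissipation are
\begin{align*}
\cE&=E_{A_{m-1}}+\lambda^4E_{\partial_x^2}+\||D|^mU\|^2\ \sim\ \|U\|_{X^m}^2+\lambda^4\|U_{xx}\|^2,\\
\cD&=\|\nabla G\|_{X^{m-1}}^2+\lambda^4\|\nabla G_{xx}\|^2+\||D|^m\nabla b\|^2.
\end{align*}
Taking $r=\tau\xi_1^2$ in $r^{k+s}\le1+r^{2+s}$ and dividing by $|\xi_1|^{2s}$, we obtain
\begin{equation}\label{split}
\tau^{k+s}\|\partial_x^ku\|^2\le\||D_x|^{-s}u\|^2+\lambda^4\|u_{xx}\|^2,\qquad k=0,1,2.
\end{equation}
With $u=U$, this shows that the decay rates follow from a bound on $\cE$. With $u=U_x$ and $k=1$, together with \eqref{equiv}, it shows that the dissipation absorbs the growth of the weight:
\[
(\lambda^4)'E_{\partial_x^2}\le\frac{2+s}{16}\cdot\frac32\,\tau^{1+s}\|U_{xx}\|^2\le\frac14\cD.
\]
Lemma \ref{le-basic} therefore gives
\begin{equation}\label{sum}
\cE'+\frac14\cD\le R_{A_{m-1}}+\lambda^4R_{\partial_x^2}+2N_{|D|^m}.
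\end{equation}
We estimate the three terms on the right in turn.

\subsection{Lower order energy estimates}

\begin{Lemma}\label{le-low}
We have $|R_{A_{m-1}}|\lesssim\cE^{1/2}\cD$.
\end{Lemma}

\begin{proof}
Write $f=(b\psi_y)_x-(b\psi_x)_y$. In the first part, move the $x$ derivative onto $V$. In the second, use $A_{m-1}^2\le A_{m-2}A_m$, which is the Cauchy-Schwarz inequality. In view of \eqref{equiv},
\[
|R_{A_{m-1}}|\lesssim\big(\|F\|_{X^{m-1}}+\|\nabla(b\psi_y)\|_{X^{m-1}}\big)\cD^{\frac12}
+\|\nabla(b\psi_x)_y\|_{X^{m-2}}\,\cE^{\frac12}.
\]
Both $F=\psi_y\nabla\psi_x-\psi_x\nabla\psi_y$ and $\nabla(b\psi_y)$ have the form $\psi_y\nabla g\pm g\nabla\psi_y$, where $g$ is a component of $G$. By Lemma \ref{le-prod} their $X^{m-1}$ norms are at most
\[
C\|\psi_y\|_{H^m}\|\nabla g\|_{X^{m-1}}\lesssim\cE^{\frac12}\cD^{\frac12}.
\]
Each component of $\nabla(b\psi_x)_y$ is a sum of terms $g\,\partial^2h$ and $\partial g\,\partial h$, where $g,h$ are components of $G$. The same lemma gives
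\begin{align*}
\|g\,\partial^2h\|_{X^{m-2}}&\lesssim\|\partial^2h\|_{H^{m-2}}\|\nabla g\|_{X^{m-2}}\lesssim\cD,\\
\|\partial g\,\partial h\|_{X^{m-2}}&\le\|\partial g\,\partial h\|_{X^{m-1}}\lesssim\|\nabla G\|_{H^{m-1}}^2\le\cD.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{le-weight}
We have $\lambda^4|R_{\partial_x^2}|\lesssim\cE^{1/2}\cD$.
\end{Lemma}

\begin{proof}
Integration by parts gives
\[
R_{\partial_x^2}=-\langle F_{xx},\nabla(2b+\psi_x)_{xx}\rangle+\langle\nabla f_x,V_{xxx}\rangle.
\]
Hence $\lambda^4|R_{\partial_x^2}|\lesssim\lambda^2(\|F_{xx}\|+\|\nabla f_x\|)\cD^{1/2}$ by \eqref{equiv}. Now
\[
F_x=\{\nabla\psi_x,\psi\}+\{\nabla\psi,\psi_x\},\qquad
\nabla f=\{\nabla b,\psi\}-\{\nabla\psi,b\}.
\]
Each of the four brackets has the form $\{\nabla g,h\}$, where one of $g,h$ is $\psi$ and the other is a component of $G$. Since $m-1\ge2$, Lemma \ref{le-bracket} yields
\[
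\lambda^2(\|F_{xx}\|+\|\nabla f_x\|)\lesssim\|\nabla\psi\|_{Y_\lambda}\|\nabla G\|_{Y_\lambda}\lesssim\cE^{\frac12}\cD^{\frac12}.\qedhere
\]
\end{proof}

\subsection{Higher order energy estimate}

\begin{Lemma}\label{le-top}
We have $|N_{|D|^m}|\lesssim\cE^{1/2}\big(\cD+(1+t)^{-3/2}\cE\big)$.
\end{Lemma}

\begin{proof}
Let $A=|D|^m$. By \eqref{wiener} and $m\ge3$,
\begin{equation}\label{factors}
\begin{split}
\|A\nabla\psi\|+\|\Delta\psi\|_\FL&\lesssim\|\nabla\psi\|_{H^m}\lesssim\cE^{\frac12},\\
\|A\nabla b\|+\|\Delta b\|_\FL&\lesssim\|\nabla b\|_{H^m}\lesssim\cD^{\frac12},\\
\|A\psi_x\|+\|\nabla\psi_x\|_\FL&\lesssim\|\nabla\psi_x\|_{H^{m-1}}\le\cD^{\frac12}.
\end{split}
\end{equation}
So Lemma \ref{le-tri} gives $|N_A|\lesssim\cE^{1/2}\cD+\|\nabla b_x\|_\FL\,\cE$.

The last term is handled by the time weight. The multiplier $M=\langle\xi_2\rangle^3+\lambda^2\xi_1^2$ satisfies $\|M\nabla b\|^2\lesssim\cD$, and the substitution $\xi_1=\lambda^{-1}\langle\xi_2\rangle^{3/2}r$ gives
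\[
\int_{\R^2}\frac{\xi_1^2}{M^2}\,d\xi
=\lambda^{-3}\int_\R\frac{d\xi_2}{\langle\xi_2\rangle^{3/2}}\int_\R\frac{r^2\,dr}{(1+r^2)^2}\lesssim(1+t)^{-\frac32}.
\]
By the Cauchy-Schwarz inequality,
\[
\|\nabla b_x\|_\FL\,\cE\lesssim(1+t)^{-\frac34}\cD^{\frac12}\cE
\le\cE^{\frac12}\big(\cD+(1+t)^{-\frac32}\cE\big).\qedhere
\]
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm}}\label{sec-finish}

\subsubsection*{Uniform bounds}
By \eqref{sum} and Lemmas \ref{le-low}--\ref{le-top}, there is $C_0=C_0(s,m)$ such that
\[
\cE'+\frac14\cD\le C_0\cE^{\frac12}\big(\cD+(1+t)^{-\frac32}\cE\big).
\]
Assumption \eqref{small} gives $\cE(0)\lesssim\varepsilon^2$. Choose $\varepsilon_0$ so that $C_0\cE(0)^{1/2}\le\frac1{16}$. As long as $C_0\cE^{1/2}\le\frac18$, we have $\cE'+\frac18\cD\le\frac18(1+t)^{-3/2}\cE$, and hence
\begin{equation}\label{bound}
\cE(t)+\frac18\int_0^t\cD\,dt'\le e^{1/4}\cE(0).
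\end{equation}
Since $e^{1/4}<4$, the quantity $C_0\cE^{1/2}$ never reaches $\frac18$. Thus the solution of \eqref{approx} is global and \eqref{bound} holds for all $t$. By \eqref{split},
\begin{equation}\label{final}
\|U(t)\|_{H^m}+\sum_{k=0}^2(1+t)^{\frac{s+k}2}\|\partial_x^kU(t)\|\lesssim\varepsilon.
\end{equation}

We also record a bound for the high frequencies. For $\rho\ge1$, Lemma \ref{le-tri} applies to $K_\rho=|D|^m\min\{1,|D|/\rho\}$. Bounding $|\xi_1|$ by $|\xi|$ there and using the $\FL$ bounds in \eqref{factors}, we find
\[
|N_{K_\rho}|\lesssim\cE^{\frac12}\|K_\rho\nabla b\|\|K_\rho U\|+\cD^{\frac12}\|K_\rho U\|^2.
\]
Then \eqref{id1} gives $\frac d{dt}\|K_\rho U\|^2\lesssim(\cE+\cD^{1/2})\|K_\rho U\|^2$. By \eqref{bound} and Gr\"onwall's inequality,
\begin{equation}\label{tail}
\sup_{0\le t\le T}\|K_\rho U(t)\|\le C_T\|K_\rho(\nabla\psi_0,b_0)\|,
\end{equation}
with $C_T$ independent of $n$ and $\rho$. The right side tends to $0$ as $\rho\to\infty$, by dominated convergence.

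\subsubsection*{Existence and decay}
Now write $(\psi^n,b^n)$ for the solution of \eqref{approx}. By \eqref{final} and the equations, its time derivative is bounded in $L^2$, uniformly in $n$ and $t$. As $\psi_0\in L^2$, the sequence is bounded in $L^\infty(0,T;H^{m+1}\times H^m)$ for every $T$. By the theorems of Rellich and Arzel\`a-Ascoli, a subsequence converges in $C([0,T];H^m_{\rm loc}\times H^{m-1}_{\rm loc})$ for every $T$, and weakly in $H^{m+1}\times H^m$ at each time. Call the limit $(\psi,b)$.

Since $m\ge3$, the terms $\{b^n,\psi^n\}$ and $\{\Delta\psi^n,\psi^n\}$ are bounded in $L^2$ and converge in $L^2_{\rm loc}$, hence weakly in $L^2$, to $\{b,\psi\}$ and $\{\Delta\psi,\psi\}$. Also $P_n\to I$ strongly on $L^2$. So $(\psi,b)$ solves \eqref{pert} with data $(\psi_0,b_0)$. It satisfies \eqref{final} and \eqref{tail} by weak lower semicontinuity.

The limit is Lipschitz in time with values in $L^2$, so $\mathbf 1_{|D|\le\rho}U$ is continuous with values in $H^m$. By \eqref{tail}, it converges to $U$ in $H^m$ as $\rho\to\infty$, uniformly on $[0,T]$. Hence $U\in C([0,\infty);H^m)$.

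\subsubsection*{Uniqueness}
Let $(\tilde\psi,\tilde b)$ be another solution with the same data and with $(\nabla\tilde\psi,\tilde b)\in C([0,T];H^m)$. The differences $\phi=\psi-\tilde\psi$ and $\beta=b-\tilde b$ satisfy
\begin{align*}
\phi_t+\beta_x&=-\{\beta,\tilde\psi\}-\{b,\phi\},\\
\beta_t-\Delta\phi_x-\Delta\beta&=\{\Delta\phi,\tilde\psi\}+\{\Delta\psi,\phi\}.
\end{align*}
In particular $(\phi,\beta)\in C^1([0,T];H^1\times L^2)$, and we may test with $-\Delta\phi$ and $\beta$. The two terms containing $\tilde\psi$ cancel by antisymmetry. Using also $\langle\{b,\nabla\phi\},\nabla\phi\rangle=0$, we get
\begin{align*}
\frac12\frac d{dt}\big(\|\nabla\phi\|^2+\|\beta\|^2\big)+\|\nabla\beta\|^2
&=-\langle\{\nabla b,\phi\},\nabla\phi\rangle-\langle\{\beta,\phi\},\Delta\psi\rangle\\
&\le\|\nabla\beta\|^2+C\big(\|\nabla^2b\|_{L^\infty}+\|\Delta\psi\|_{L^\infty}^2\big)\|\nabla\phi\|^2.
\end{align*}
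The solution constructed above inherits $\nabla b\in L^2(0,\infty;H^m)$ from \eqref{bound}, so the coefficient is integrable on $[0,T]$. Gr\"onwall's inequality gives $\phi=\beta=0$. \qed

\section{Auxiliary estimates to obtain Lemmas \ref{le-low}--\ref{le-top}}\label{sec-aux}

In this section all functions are arbitrary real elements of $H^\infty(\R^2)$.

\begin{Lemma}\label{le-prod}
For integers $k\le m$,
\begin{align}
\|uv\|_{X^k}&\lesssim\|u\|_{H^k}\|v\|_{H^k}\qquad\ \text{if } k\ge2,\label{p1}\\
\|uv\|_{X^k}&\lesssim\|u\|_{H^k}\|\nabla v\|_{X^k}\quad\ \ \text{if } k\ge1.\label{p2}
\end{align}
\end{Lemma}

\begin{proof}
For fixed $y$, H\"older's inequality and \eqref{hls}, with $\sigma=s$ and then $\sigma=\frac12-s$, give
\[
\||D_x|^{-s}(uv)\|_{L^2_x}\lesssim\|u\|_{L^2_x}\|v\|_{L^{1/s}_x}\lesssim\|u\|_{L^2_x}\||D_x|^{\frac12-s}v\|_{L^2_x}.
\]
The square of the last factor equals $2\int_{-\infty}^y\langle|D_x|^{1-2s}v,v_y\rangle_{L^2_x}\,dy'$. This is bounded both by $2\||D_x|^{1-2s}v\|\|v_y\|$ and by $2\||D_x|^{1-s}v\|\||D_x|^{-s}v_y\|$. Taking the $L^2$ norm in $y$, we obtain
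\[
\||D_x|^{-s}(uv)\|\lesssim\|u\|\min\big\{\|v\|_{H^1},\||D_x|^{-s}\nabla v\|\big\}.
\]
It remains to bound $\|uv\|_{H^k}$. For \eqref{p1} this is the algebra property. For \eqref{p2}, if $|\alpha|\le k$, the Leibniz rule, \eqref{wiener} and $H^1\subset L^4$ give
\[
\|\partial^\alpha(uv)\|\lesssim\|\partial^\alpha u\|\|v\|_{L^\infty}
+\sum_{0\ne\gamma\le\alpha}\|\partial^{\alpha-\gamma}u\|_{L^4}\|\partial^\gamma v\|_{L^4}
\lesssim\|u\|_{H^k}\|\nabla v\|_{X^k}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{le-bracket}
Uniformly in $\lambda\ge1$,
\[
\lambda^2\|\partial_x\{\nabla g,h\}\|\lesssim\|\nabla g\|_{Y_\lambda}\|\nabla h\|_{Y_\lambda}.
\]
\end{Lemma}

\begin{proof}
Normalize both norms on the right to be $1$. Since $\|u_x\|_{H^1}^2\le\|u\|_{H^2}\|u_{xx}\|$, both $u=\nabla g$ and $u=\nabla h$ satisfy
\[
\|u\|_{H^2}\le1,\qquad\|u_x\|_{H^1}\le\lambda^{-1},\qquad\|u_{xx}\|\le\lambda^{-2}.
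\]
We expand
\[
\partial_x\{\nabla g,h\}=h_y\nabla g_{xx}+h_{xy}\nabla g_x-h_x\nabla g_{xy}-h_{xx}\nabla g_y.
\]
By $H^2\subset L^\infty$, $H^1\subset L^4$, \eqref{an2} and \eqref{an1} respectively,
\begin{align*}
\|h_y\nabla g_{xx}\|&\lesssim\|h_y\|_{H^2}\|\nabla g_{xx}\|,\\
\|h_{xy}\nabla g_x\|&\lesssim\|h_{xy}\|_{H^1}\|\nabla g_x\|_{H^1},\\
\|h_x\nabla g_{xy}\|&\lesssim\big(\|h_x\|\|h_{xx}\|\|h_{xy}\|\|h_{xxy}\|\big)^{\frac14}\|\nabla g_{xy}\|,\\
\|h_{xx}\nabla g_y\|&\lesssim\big(\|\nabla g_y\|\|\nabla g_{xy}\|\|h_{xx}\|\|h_{xxy}\|\big)^{\frac12}.
\end{align*}
Here $h_{xx}$ and $h_{xy}$ are components of $\nabla h_x$, and $h_{xxy}$ is a component of $\nabla h_{xx}$. So each right side is at most $\lambda^{-2}$.
\end{proof}

The last lemma contains the cancellation that prevents a loss of derivatives.

\begin{Lemma}\label{le-tri}
Let $A(\xi)=w(|\xi|)$, where $w$ is positive and locally Lipschitz on $(0,\infty)$, and $0\le rw'(r)\le(m+1)w(r)$ almost everywhere. Then the expression \eqref{NA} satisfies
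\begin{align*}
|N_A|\lesssim{}&\|A\nabla b\|\big(\|\nabla\psi_x\|_\FL\|A\nabla\psi\|+\|\Delta\psi\|_\FL\|A\psi_x\|\big)\\
&+\|A\nabla\psi\|\big(\|\nabla b_x\|_\FL\|A\nabla\psi\|+\|\Delta b\|_\FL\|A\psi_x\|\big),
\end{align*}
with a constant depending only on $m$.
\end{Lemma}

\begin{proof}
The function $w$ is nondecreasing and $w(2r)\le2^{m+1}w(r)$. Integrating the bound on $(w^2)'$ then gives
\begin{equation}\label{mv}
|w(r)^2-w(r')^2|\lesssim\frac{|r-r'|}r\,w(r)w(r')\qquad\text{for }\ \frac r2\le r'\le2r.
\end{equation}
Write $A_\xi=A(\xi)$ and let
\[
\zeta=-\xi-\eta,\qquad\omega=\xi_1\eta_2-\xi_2\eta_1=\eta_1\zeta_2-\eta_2\zeta_1.
\]
By antisymmetry, $N_A=\langle\{b,\psi\},A^2\Delta\psi\rangle-\langle\{A^2b,\psi\},\Delta\psi\rangle$, that is,
\[
N_A=\frac1{2\pi}\iint\omega\,|\zeta|^2(A_\zeta^2-A_\xi^2)\,\widehat b(\xi)\widehat\psi(\eta)\widehat\psi(\zeta)\,d\xi d\eta.
\]
Exchanging $\eta$ and $\zeta$ reverses the sign of $\omega$. Therefore
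\[
N_A=\frac1{2\pi}\iint_{|\eta|\le|\zeta|}\omega\,S\,\widehat b(\xi)\widehat\psi(\eta)\widehat\psi(\zeta)\,d\xi d\eta,
\]
where
\[
S=|\zeta|^2(A_\zeta^2-A_\xi^2)-|\eta|^2(A_\eta^2-A_\xi^2).
\]
We split the domain according to which frequency is the smallest.

If $|\eta|\le|\xi|$, then $|\xi|$ and $|\zeta|$ are within a factor $2$ of each other and differ by at most $|\eta|$. By \eqref{mv} and $A_\eta\le A_\xi\sim A_\zeta$, we have $|S|\lesssim|\eta||\xi|A_\xi A_\zeta$. Since $|\omega|\le|\eta_1||\zeta|+|\eta||\zeta_1|$,
\begin{equation}\label{r1}
|\omega S|\lesssim|\xi|A_\xi\big(|\eta||\eta_1|\cdot|\zeta|A_\zeta+|\eta|^2\cdot|\zeta_1|A_\zeta\big).
\end{equation}

If $|\xi|<|\eta|$, then $|\eta|$ and $|\zeta|$ are within a factor $2$ of each other and differ by at most $|\xi|$. We rewrite
\[
S=|\zeta|^2(A_\zeta^2-A_\eta^2)+(|\zeta|^2-|\eta|^2)(A_\eta^2-A_\xi^2).
\]
By \eqref{mv} and $A_\xi\le A_\eta\le A_\zeta$, we have $|S|\lesssim|\xi||\zeta|A_\eta A_\zeta$. Since $|\omega|\le|\xi_1||\eta|+|\xi||\eta_1|$,
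\begin{equation}\label{r2}
|\omega S|\lesssim|\zeta|A_\zeta\big(|\xi||\xi_1|\cdot|\eta|A_\eta+|\xi|^2\cdot|\eta_1|A_\eta\big).
\end{equation}

Apply Young's convolution inequality, placing the factor of smallest frequency in $L^1$ and the other two in $L^2$. Then \eqref{r1} gives the first line of the claimed bound and \eqref{r2} gives the second.
\end{proof}

\end{document}
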